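\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tcolorbox}
\usepackage[utf8]{inputenc}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\parskip \medskipamount

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pr}[1]{\mathbb{P}\!\left(#1\right)}
\newcommand{\E}[1]{\mathbb{E}\!\left[#1\right]}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Lal}{\LL^{\ell}_{\alpha}}
\newcommand{\Lai}{\LL^{\infty}_{\alpha}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Loop}{\mathsf{Loop}}
\newcommand{\dd}{\tilde{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cvd}{\overset{(d)}{\rightarrow}}

\begin{document}

\title{A short proof of the local limit theorem for stable looptrees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Archer's theorem that compact stable looptrees of large mass converge locally to the infinite stable looptree, for both the geodesic and the resistance metric. We show that balls around the root can be coupled to be exactly equal with high probability, so that no continuity property of the looptree coding is needed. The argument uses Scheff\'e's lemma, Blumenthal's zero--one law and re-rooting invariance, and we derive the last of these from the rotational symmetry of non-crossing partitions. We also recover the scaling limit of the looptree of Kesten's tree.
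\end{abstract}

\section{Introduction}

The stable looptree of index $\alpha\in(1,2)$ is a random compact metric space built from countably many circles, arranged in the pattern of the branch points of the $\alpha$-stable tree. Curien and Kortchemski \cite{CK14} constructed it from an excursion of a spectrally positive stable process, and showed in \cite{CK15} that it describes large percolation cluster boundaries in random triangulations. Infinite discrete looptrees were studied by Bj\"ornberg and Stef\'ansson \cite{BS15} and by Richier \cite{Ric18}, who also suggested a continuum version. Archer \cite{Arc20} constructed this space, the infinite stable looptree $\Lai$, and proved that it is the local limit of the stable looptree $\Lal$ of mass $\ell$.

The aim of this article is to give a simpler proof of that theorem, which also yields a stronger conclusion. Each of these spaces carries a root, a measure, a geodesic metric and a resistance metric. We write $\B_r$ for the closed ball of radius $r$ around the root, regarded up to isometries preserving the root and the measure.

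\begin{theorem}\label{thm:LLT}
Equip the looptrees with either their geodesic or their resistance metrics. For every $r>0$, there are couplings of $\Lal$ and $\Lai$ under which
\[
\pr{\B_r(\Lal)=\B_r(\Lai)}\rightarrow 1\qquad\text{as }\ell\rightarrow\infty.
\]
In particular,
$(\Lal,\dd^{\ell},\nu^{\ell},\rho^{\ell})\cvd(\Lai,\dd^{\infty},\nu^{\infty},\rho^{\infty})$
in the Gromov--Hausdorff-vague topology.
\end{theorem}

The final assertion is \cite[Theorem 1.1]{Arc20}. The second limit theorem of that paper, \cite[Theorem 1.2]{Arc20}, can be deduced from it and from the known invariance principle for finite looptrees. We include this deduction at the end; the notation is recalled there.

\begin{theorem}\label{thm:scaling}
Let $\tau_\infty$ be Kesten's tree for a critical offspring distribution in the domain of attraction of an $\alpha$-stable law, with norming sequence $(a_n)$. For either choice of metric,
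\[
(\Loop(\tau_\infty),a_n^{-1}\dd,n^{-1}\nu^{\mathrm{disc}},\rho)\cvd(\Lai,\dd^{\infty},\nu^{\infty},\rho^{\infty})
\]
in the Gromov--Hausdorff-vague topology as $n\rightarrow\infty$.
\end{theorem}

The only earlier proof of Theorem \ref{thm:LLT} known to us is Archer's. We keep three of its ingredients: moving the root to a uniform point, comparing a stable bridge with the unconditioned process, and cutting at a large loop. In \cite{Arc20} the coding paths are shown to converge weakly, and this convergence must then be carried over to the metrics, to the measures, and to balls of almost every radius. That step rests on a continuity theorem for the coding, adapted from \cite[Theorem 4.1]{CK14} and \cite[Proposition 4.6]{Arc21}. It is a delicate step, since infinitely many small loops have to be controlled and the coding is not continuous at every path \cite{Kha22}.

Here that step disappears. The coding paths converge in total variation on bounded time intervals, and a sufficiently long interval determines a given ball exactly. To find a loop at which to cut, we use a zero--one law in place of the Poisson description of the ancestral loops. Re-rooting invariance is quoted in \cite{Arc20} from \cite[Remark 4.6]{CK14}; we prove it, by an argument that involves only finitely many loops at a time.

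The strategy of coupling balls exactly is that of Curien and Le Gall for the Brownian plane \cite{CLG14}; see \cite{AD26} for recent couplings of conditioned L\'evy trees with the Kesten tree. Kortchemski and Marzouk \cite{KM24} use absolute continuity around a uniform time to estimate volumes in L\'evy looptrees. The formula for the metric as a single sum over loops is taken from Khanfir \cite{Kha22}, and the random partitions we use are the simply generated non-crossing partitions of \cite{KM17}.

The paper is organised as follows. Section \ref{sec:prelim} fixes the topology and states two classical results on stable excursions. Section \ref{sec:looptrees} defines the looptrees and proves re-rooting invariance. Theorem \ref{thm:LLT} is proved in Section \ref{sec:LLT}, and Theorem \ref{thm:scaling} in Section \ref{sec:scaling}.

\section{Preliminaries}\label{sec:prelim}

\subsection{The Gromov--Hausdorff-vague topology}

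We consider rooted metric spaces with compact closed balls, carrying a locally finite measure of full support. Let $d_{GHP}$ be the pointed Gromov--Hausdorff--Prohorov distance. A sequence $F_n$ converges to $F$ in the Gromov--Hausdorff-vague topology if $d_{GHP}(\B_r(F_n),\B_r(F))\rightarrow0$ for almost every $r>0$. This topology is induced by the metric
\[
d_{GHV}(F,F')=\int_0^\infty \exp(-r)\,\big(1\wedge d_{GHP}(\B_r(F),\B_r(F'))\big)\,dr,
\]
and for compact spaces $d_{GHP}$-convergence implies $d_{GHV}$-convergence; see \cite{ALW16,Khe20}.

Convergence in distribution can be tested on functions $G$ that take values in $[0,1]$ and are $1$-Lipschitz for $d_{GHV}$. If two balls of radius $r$ agree then so do the smaller balls. Hence, for such $G$ and any coupling of two random spaces,
\begin{equation}\label{eq:test}
\big|\E{G(F)}-\E{G(F')}\big|\leq \exp(-r)+\pr{\B_r(F)\neq\B_r(F')}.
\end{equation}

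\subsection{Stable L\'evy excursions}

Let $X=(X_t)_{t\in\R}$ be the two-sided spectrally positive $\alpha$-stable process. It is c\`adl\`ag with stationary independent increments, $X_0=0$, and $\E{\exp(-\lambda X_t)}=\exp(t\lambda^\alpha)$ for $t,\lambda\geq0$. It is invariant in law under the scaling $X\mapsto(c^{-1/\alpha}X_{ct})_{t}$, and is almost surely unbounded below in both directions of time. For $t>0$, $X_t$ has density $q_t(x)=t^{-1/\alpha}q_1(t^{-1/\alpha}x)$, where $q_1$ is continuous and $q_1(0)>0$. See \cite[Chapter VIII]{Ber96}.

Let $e$ be the normalised excursion of $X$ above its infimum, and let $e^\ell(t)=\ell^{1/\alpha}e(t/\ell)$, $t\in[0,\ell]$, be the excursion of duration $\ell$. The first result that we need combines the Vervaat transform with the usual formula for the law of a bridge.

\begin{theorem}[{\cite[Th\'eor\`eme 4]{Cha97}, \cite[Section VIII.3]{Ber96}}]\label{thm:vervaat}
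Extend $e^\ell$ periodically to $\R$, let $U$ be an independent uniform point of $[0,\ell]$, and set
\[
Y^\ell_t=e^\ell(U+t)-e^\ell(U),\qquad t\in\R.
\]
Then $Y^\ell|_{[0,\ell]}$ is a stable bridge. For $s<\ell$, the law of $Y^\ell|_{[0,s]}$ has density $q_{\ell-s}(-X_s)/q_\ell(0)$ with respect to that of $X|_{[0,s]}$.
\end{theorem}

Next, let $c_1,c_2,\ldots$ be independent with law $\xi$ on $\{0,1,2,\ldots\}$, of mean one, and put $W_k=\sum_{j\leq k}(c_j-1)$. We say that $\xi$ is in the domain of attraction of the stable law, with norming sequence $a_n\uparrow\infty$, if $W_n/a_n\cvd X_1$. The second result is the convergence of the \L ukasiewicz path of a Galton--Watson tree with $n+1$ vertices, with its last step omitted.

\begin{theorem}[{\cite[Proposition 4.3 and proof of Theorem 3.1]{Duq03}}]\label{thm:duq}
Let $\xi$ be as above and aperiodic. Conditionally on $\{W_1,\ldots,W_{n-1}\geq0,\ W_n=0\}$, the path $w_n(t)=W_{\lfloor nt\rfloor}/a_n$, $t\in[0,1]$, converges in distribution to $e$ in the Skorohod-$J_1$ topology.
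\end{theorem}

\section{Compact and infinite stable looptrees}\label{sec:looptrees}

\subsection{Construction}

To treat the two metrics together, fix
\[
\varphi(x)=\min\{x,1-x\}\quad\text{(geodesic case)},\qquad\text{or}\qquad \varphi(x)=x(1-x)\quad\text{(resistance case)}.
\]
This is the distance between the ends of an arc of length $x$ in a circle of length one. In both cases $\varphi$ is continuous, $\varphi(x)=\varphi(1-x)$, and $\frac12\min\{x,1-x\}\leq\varphi(x)\leq\min\{x,1-x\}$.

\begin{tcolorbox}[colback=white]
\textbf{The looptree coded by a path.} Let $f$ be $X$, or a translate in time and space of $e^\ell$, defined on an interval $I\ni0$.
\begin{enumerate}
\item For each jump time $u$ of $f$, let $\Delta_u=f(u)-f(u-)$ and
\begin{equation}\label{eq:m}
m_u(t)=\begin{cases}0&\text{if }t<u,\\ \min\{\Delta_u,\ f(u)-\inf_{[u,t]}f\}&\text{if }t\geq u.\end{cases}
\end{equation}
\item For $s,t\in I$, set
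\begin{equation}\label{eq:D}
D_f(s,t)=\sum_u\Delta_u\,\varphi\Big(\frac{|m_u(t)-m_u(s)|}{\Delta_u}\Big).
\end{equation}
\item Let $\LL_f$ be the quotient of $I$ by $\{D_f=0\}$, with projection $p$. Give it the metric $D_f$, the root $p(0)$, and the image of Lebesgue measure under $p$.
\end{enumerate}
The stable looptrees are $\Lal=\LL_{e^\ell}$ and $\Lai=\LL_X$.
\end{tcolorbox}

The jump at $u$ codes a loop of length $\Delta_u$, and $m_u(t)$ is the length of this loop that has been traced by time $t$. Since $f$ has no negative jumps, $m_u$ is continuous and non-decreasing.

These are the spaces of \cite{CK14,Arc20}. There, one writes $u\preceq t$ if $u\leq t$ and $x_u^t:=\inf_{[u,t]}f-f(u-)\geq0$. We have $m_u(t)=\Delta_u-x_u^t$ if $u\preceq t$, and $m_u(t)\in\{0,\Delta_u\}$ otherwise. So only ancestors of $s$ or $t$ contribute to \eqref{eq:D}. The strict ancestors of their last common ancestor $s\wedge t$ contribute nothing, because for them $x_u^s=x_u^t$. What remains is the term $u=s\wedge t$ and the sums over $s\wedge t\prec u\preceq s$ and $s\wedge t\prec u\preceq t$, which is the original definition.

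Each term of \eqref{eq:D} is a pseudo-metric. The sum is finite and continuous because of the pathwise bound $D_f(s,t)\leq f(s)+f(t-)-2\inf_{[s,t]}f$ for $s<t$ \cite[Lemma 2.1]{CK14}. Hence $p$ is continuous and the measure has full support.

\subsection{Re-rooting invariance}

Since $D_e(0,1)=0$, we may regard $D_e$ as a function on $(\R/\Z)^2$.

\begin{proposition}\label{prop:reroot}
For every $\theta\in[0,1]$, the function $D_e(\theta+\cdot,\theta+\cdot)$ has the same law as $D_e$. Consequently, the law of $\Lal$ is unchanged if its root is moved to $p(U)$, where $U$ is an independent uniform point of $[0,\ell]$.
\end{proposition}

\begin{proof}
Fix an aperiodic $\xi$, and let $c_1,\ldots,c_n$ be conditioned as in Theorem \ref{thm:duq}. Build a partition $\pi_n$ of $\{1,\ldots,n\}$ by reading the integers in order. If $c_j\geq1$, then $j$ starts a block which is to have $c_j$ elements. If $c_j=0$, then $j$ joins the most recently started block that is not yet full. Note that $W_k$ counts the vacant places after step $k$. This is the classical bijection onto non-crossing partitions; its inverse sets $c_j=|B|$ if $j$ is the least element of a block $B$, and $c_j=0$ otherwise.

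The probability of a given non-crossing partition is therefore proportional to $\prod_B\xi(|B|)\,\xi(0)^{|B|-1}$. Rotation modulo $n$ preserves both the block sizes and the non-crossing property, so it preserves the law of $\pi_n$. For $\eps>0$, define a symmetric function by
\[
D_n^\eps(s,t)=\sum_{B\in\pi_n:\ |B|-1>\eps a_n}\frac{|B|}{a_n}\,\varphi\Big(\frac{|B\cap(ns,nt]|}{|B|}\Big),\qquad 0\leq s\leq t\leq1.
\]
As $\varphi(x)=\varphi(1-x)$, the arc $(ns,nt]$ may be replaced by its complement. Hence $D_n^\eps$ is a function on $(\R/\Z)^2$ whose law is invariant under rotation by multiples of $1/n$.

We now let $n\rightarrow\infty$. A block $B$ with least element $j$ receives its further elements when $W$ first visits $W_j-1,\ldots,W_j-(c_j-1)$ after time $j$. Thus if $|B|\geq2$, then $w_n$ has a jump of size $(|B|-1)/a_n$ at $j/n$, and
\begin{equation}\label{eq:block}
\big|a_n^{-1}|B\cap(0,nt]|-m^{w_n}_{j/n}(t)\big|\leq a_n^{-1}\qquad\text{for all }t\in[0,1],
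\end{equation}
where $m^{w_n}$ is given by \eqref{eq:m} with $f=w_n$. By Theorem \ref{thm:duq} and Skorohod's representation theorem, we may assume that almost surely there are time changes $\lambda_n$ with $\lambda_n\rightarrow\mathrm{id}$ and $w_n\circ\lambda_n\rightarrow e$ uniformly.

For all but countably many $\eps$, the path $e$ almost surely has no jump of size exactly $\eps$. Fix such an $\eps$. For large $n$, the jumps of $w_n$ exceeding $\eps$ occur precisely at the times $\lambda_n(u)$, where $u$ runs over the finitely many jumps of $e$ exceeding $\eps$. For each such $u$, formula \eqref{eq:m} gives $m^{w_n}_{\lambda_n(u)}\circ\lambda_n\rightarrow m_u$ uniformly. Since $m_u$ is continuous, also $m^{w_n}_{\lambda_n(u)}\rightarrow m_u$ uniformly. By \eqref{eq:block}, $D_n^\eps$ converges uniformly to the continuous function $D_e^\eps$ obtained by keeping only the terms with $\Delta_u>\eps$ in \eqref{eq:D}.

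Rotating by $\lfloor n\theta\rfloor/n$ and passing to the limit shows that $D_e^\eps(\theta+\cdot,\theta+\cdot)$ has the law of $D_e^\eps$. As $\eps\downarrow0$ we have $D_e^\eps\uparrow D_e$ pointwise, which gives the first claim. The second follows by scaling, since rotations preserve Lebesgue measure.
\end{proof}

\section{Limit theorems}

\subsection{Proof of Theorem \ref{thm:LLT}}\label{sec:LLT}

For a coding path $f$ whose domain contains $[-T,T]$, set
\[
K_T(f)=\sup\big\{\min\{m_g(0),\Delta_g-m_g(0)\}:\ g\in(-T,0]\text{ a jump time with }m_g(T)=\Delta_g\big\},
\]
with $\sup\emptyset=0$. In words, we look at the loops that are traced entirely between times $-T$ and $T$, and ask how long the shorter of the two arcs traced before and after time $0$ can be. The quantity $K_T(f)$ is non-decreasing in $T$ and depends only on $f|_{[-T,T]}$. The theorem follows from three facts.

\begin{proposition}\label{prop:local}
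If $K_T(f)>2r$, then $\B_r(\LL_f)$ is contained in $p([-T,T])$ and is determined by $f|_{[-T,T]}$.
\end{proposition}

\begin{proposition}\label{prop:K}
Almost surely, $K_T(X)\rightarrow\infty$ as $T\rightarrow\infty$.
\end{proposition}

\begin{proposition}\label{prop:TV}
For every $T>0$, the total variation distance $\eta(\ell,T)$ between the laws of $Y^\ell|_{[-T,T]}$ and $X|_{[-T,T]}$ tends to $0$ as $\ell\rightarrow\infty$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:LLT}, given these propositions]
By Propositions \ref{prop:local} and \ref{prop:K}, the closed balls of $\Lai$ are almost surely compact and of finite measure.

Let $f^\ell$ be the restriction of $Y^\ell$ to $[-U,\ell-U]$. It is a translate of $e^\ell$, so $\LL_{f^\ell}$ is $\Lal$ re-rooted at $p(U)$. By Proposition \ref{prop:reroot}, $\LL_{f^\ell}$ has the law of $\Lal$. For $\ell>2T$, couple $(e^\ell,U)$ with $X$ so that $Y^\ell=X$ on $[-T,T]$ with probability $1-\eta(\ell,T)$. If this happens, and if also $T\leq U\leq\ell-T$ and $K_T(X)>2r$, then Proposition \ref{prop:local} shows that the two balls of radius $r$ are equal. Therefore
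\[
\pr{\B_r(\LL_{f^\ell})\neq\B_r(\Lai)}\leq\eta(\ell,T)+\frac{2T}{\ell}+\pr{K_T(X)\leq2r}.
\]
By Propositions \ref{prop:K} and \ref{prop:TV}, the right-hand side tends to $0$ if $T=T(\ell)$ tends to infinity slowly enough. This is the first assertion. The second follows from \eqref{eq:test} on letting $\ell\rightarrow\infty$ and then $r\rightarrow\infty$.
\end{proof}

It remains to prove the three propositions.

\begin{proof}[Proof of Proposition \ref{prop:local}]
Choose a jump time $g\in(-T,0]$ with $m_g(T)=\Delta_g$ and $2r<m_g(0)<\Delta_g-2r$. Let $h\in(0,T]$ be the first time at which $m_g$ reaches $\Delta_g$, so that $f\geq f(g-)$ on $[g,h]$.

If $t\notin[g,h]$, then $m_g(t)\in\{0,\Delta_g\}$. The term $u=g$ of \eqref{eq:D} alone then gives
\[
D_f(0,t)\geq\tfrac12\min\{m_g(0),\Delta_g-m_g(0)\}>r.
\]
So the ball is the quotient of $\{t\in[g,h]:D_f(0,t)\leq r\}$, equipped with the image of Lebesgue measure on this set.

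If $u\notin[g,h]$, then $m_u$ is constant on $[g,h]$. For $u>h$ it vanishes there. For $u<g$ and $t\in[g,h]$ we have $\inf_{[u,t]}f=\inf_{[u,g)}f$, because $f\geq f(g-)$ on $[g,h]$. Hence only jumps in $[g,h]$ contribute to $D_f$ on $[g,h]^2$, and their contributions are determined by $f|_{[-T,T]}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:K}]
Write $K_T=K_T(X)$. By scaling, $K_T$ has the law of $T^{1/\alpha}K_1$. Since $K_T$ is monotone in $T$, it suffices to show that $\kappa:=\pr{K_1>0}$ equals $1$. The events $\{K_T>0\}$ increase with $T$ and all have probability $\kappa$, so their intersection and their union have probability $\kappa$ too. The intersection is a germ event for the planar L\'evy process $(X_t,X_{(-t)-})_{t\geq0}$. By Blumenthal's zero--one law, $\kappa\in\{0,1\}$.

As $X$ is unbounded below on $[0,\infty)$, every $m_g$ rises continuously from $0$ to $\Delta_g$ in finite time. Since $X$ has jumps, almost surely there is a rational $t$ for which the event
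\[
A_t=\{0<m_g(t)<\Delta_g\text{ for some jump time }g\}
\]
occurs. By stationarity of the increments all the $A_t$ have the same probability, so $\pr{A_0}>0$. On $A_0$ we have $K_T>0$ for large $T$. Thus $\kappa>0$, and so $\kappa=1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:TV}]
Let $\ell>2T$. Since $U-T$ is uniform modulo $\ell$, the process $(Y^\ell_{t-T}-Y^\ell_{-T})_{t\in[0,2T]}$ has the law of $Y^\ell|_{[0,2T]}$. The same identity holds for $X$. A path on $[-T,T]$ that vanishes at $0$ is determined by its increments. So by Theorem \ref{thm:vervaat}, the law of $Y^\ell|_{[-T,T]}$ has density
\[
\frac{q_{\ell-2T}(X_{-T}-X_T)}{q_\ell(0)}=\Big(\frac{\ell}{\ell-2T}\Big)^{1/\alpha}\,\frac{q_1\big((\ell-2T)^{-1/\alpha}(X_{-T}-X_T)\big)}{q_1(0)}
\]
with respect to that of $X|_{[-T,T]}$. This density tends to $1$ pointwise, and Scheff\'e's lemma completes the proof.
\end{proof}

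\subsection{Scaling limits of infinite discrete looptrees}\label{sec:scaling}

The proof of Theorem \ref{thm:LLT} is now complete, and we turn to Theorem \ref{thm:scaling}. For a plane tree $\tau$, the graph $\Loop(\tau)$ has one vertex for each edge of $\tau$, and the edges of $\tau$ around each of its vertices are joined into a cycle. The root $\rho$ is the edge leading from the root of $\tau$ to its first child, and $\nu^{\mathrm{disc}}$ is the counting measure. With $\dd$ the graph or the resistance metric, write
\[
\mathsf{L}_n(\tau)=(\Loop(\tau),a_n^{-1}\dd,n^{-1}\nu^{\mathrm{disc}},\rho).
\]

Let $\tau$ now be a Galton--Watson tree with offspring distribution $\xi$. Let $\tau_N$ and $\tau_{\geq N}$ be $\tau$ conditioned on $|\tau|=N$ and on $|\tau|\geq N$, where $|\tau|$ is the number of vertices. Kesten's tree $\tau_\infty$ has a spine $v_0,v_1,\ldots$, in which $v_{i+1}$ has $k_i^-$ siblings on its left and $k_i^+$ on its right. The pairs $(k_i^-,k_i^+)$ are independent and equal $(j,k)$ with probability $\xi(j+k+1)$. Each of these siblings is the root of an independent copy of $\tau$.

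As in \cite{Arc20}, we take the invariance principle for finite looptrees as known.

\begin{theorem}[{\cite[Theorem 4.1]{CK14}, \cite[Proposition 4.6]{Arc21}}]\label{thm:compact}
For either metric, $\mathsf{L}_N(\tau_N)\cvd\LL^1_\alpha$ with respect to $d_{GHP}$, as $N\rightarrow\infty$ through the values with $\pr{|\tau|=N}>0$.
\end{theorem}

We also use some standard facts about domains of attraction \cite{BGT89}. The sequence $a_n$ and the tail $\bar\xi(x)=\xi([x,\infty))$ are regularly varying with indices $1/\alpha$ and $-\alpha$, and $n\bar\xi(a_n)$ has a limit in $(0,\infty)$. For $M>0$, the total size of $\lceil Ma_n\rceil$ independent copies of $\tau$ is distributed as the hitting time of $-\lceil Ma_n\rceil$ by $W$. Divided by $n$, it therefore converges in law to a $1/\alpha$-stable variable. In particular, the tail of $|\tau|$ is regularly varying with index $-1/\alpha$.

\begin{proposition}\label{prop:disc}
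For every $r>0$, there are couplings of $\tau_\infty$ and $\tau_{\geq\ell n}$ such that
\[
\lim_{\ell\rightarrow\infty}\limsup_{n\rightarrow\infty}\pr{\B_r(\mathsf{L}_n(\tau_\infty))\neq\B_r(\mathsf{L}_n(\tau_{\geq\ell n}))}=0.
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:scaling}, given Proposition \ref{prop:disc}]
For fixed $\ell$, we have $|\tau_{\geq\ell n}|/n\cvd\ell Z$, where $\pr{Z>z}=z^{-1/\alpha}$ for $z\geq1$. Conditioning on the size and applying Theorem \ref{thm:compact} gives $\mathsf{L}_n(\tau_{\geq\ell n})\cvd\LL_\alpha^{\ell Z}$, a stable looptree with the independent random mass $\ell Z$. By Theorem \ref{thm:LLT} and dominated convergence, $\LL_\alpha^{\ell Z}\cvd\Lai$ as $\ell\rightarrow\infty$. Now apply \eqref{eq:test} to the coupling of Proposition \ref{prop:disc}, and let $n$, $\ell$ and $r$ tend to infinity in this order.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:disc}]
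Put $b=\lceil2ra_n\rceil$. Call a vertex of a plane tree \emph{wide} if it has height at least $2$ and at least $b$ siblings on each side. Let $v=v_{H+1}$ be the first wide vertex on the spine, and let $\mathsf{t}$ be $\tau_\infty$ with the strict descendants of $v$ removed. We say that a tree \emph{extends} $(\mathsf{t},v)$ if it is obtained from $\mathsf{t}$ by grafting a tree at $v$.

Grafting at $v$ attaches a graph to $\Loop(\mathsf{t})$ at the single point $v_Hv$, and so changes neither metric on $\Loop(\mathsf{t})$. Any path from the root to this point passes through $v_{H-1}v_H$ and then along one of two arcs, each longer than $b$. The point is thus at distance more than $b/2\geq ra_n$ from the root in either metric. Hence all extensions of $(\mathsf{t},v)$ give the same ball $\B_r(\mathsf{L}_n(\cdot))$.

The coupling comes from the usual grafting formula for Kesten's tree (see for instance \cite{AD15}). Let $N=\ell n$, and let $(\mathsf{t}',v')$ be a possible value of $(\mathsf{t},v)$ with $|\mathsf{t}'|\leq N/2$. It has probability $\omega=\prod_{u\in\mathsf{t}'\setminus\{v'\}}\xi(\deg^+u)$, where $\deg^+u$ is the number of children of $u$. On the other hand,
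\[
\pr{\tau_{\geq N}\text{ extends }(\mathsf{t}',v')}=\omega\,\frac{\pr{|\tau|\geq N-|\mathsf{t}'|+1}}{\pr{|\tau|\geq N}}\geq\omega.
\]
These events are disjoint for distinct pairs $(\mathsf{t}',v')$. Indeed, the vertices of $\tau_{\geq N}$ whose subtree contains more than half of all the vertices form a single line of descent, and $v'$ must be the first wide vertex on that line. We can therefore couple the trees so that $\tau_{\geq N}$ extends $(\mathsf{t},v)$ whenever $|\mathsf{t}|\leq\ell n/2$.

It remains to check that $|\mathsf{t}|/n$ is tight. The variable $H$ is geometric, with success probability
\[
\sum_k(k-2b)^+\xi(k)\geq b\,\bar\xi(3b)\geq c\,a_n/n
\]
for large $n$, where $c=c(r)>0$. So $Ha_n/n$ is tight. Let $J=\sum_{i\leq H}(k_i^-+k_i^+)$. By Karamata's theorem,
\[
\E{(k_0^-+k_0^+)\wedge x}\leq\sum_kk(k\wedge x)\xi(k)\leq Cx^2\bar\xi(x)
\]
for large $x$. Applying Markov's inequality to the terms truncated at $Ma_n$, we get for all $A,M>0$
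\[
\pr{J\geq Ma_n}\leq\pr{H\geq An/a_n}+\lceil An/a_n\rceil\,CMa_n\,\bar\xi(Ma_n).
\]
As $n\rightarrow\infty$ the last term tends to a constant multiple of $AM^{1-\alpha}$, so $J/a_n$ is tight. Finally, $\mathsf{t}$ consists of $H+2$ spine vertices and $J$ copies of $\tau$, which are independent given $J$. By the facts recalled above, $|\mathsf{t}|/n$ is tight.
\end{proof}

\end{document}
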